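\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fnorm}[1]{\|#1\|_{\sup}}
\newcommand{\DA}{\mathcal{D}(A)}
\newcommand{\Nb}{\mathcal{N}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Intensity of Attraction Is the Exact\\ Continuation Distance in ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intensity of an attractor is the size of the time-dependent forcing needed to drive it out of every compact subset of its domain of attraction. Meyer and McGehee proved that an attractor continues through all time-independent perturbations smaller than its intensity. We prove that this bound is exact for every attractor of a bounded Lipschitz vector field on $\R^n$, in every dimension and every norm. Just beyond the intensity there is a perturbation, vanishing on the attractor and outside its domain, through which the attractor does not continue even as an isolated invariant set. We also find the exact distance to the vector fields that have no attractor anywhere in the original domain. For equilibria, limit cycles and all other chain transitive attractors, this distance is again the intensity. The proofs convert controls into vector fields by superposing densities carried along controlled trajectories. Finally, we extend intensity to all isolated invariant sets and show that it is the exact radius within which one isolating neighborhood can be kept.
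\end{abstract}

\section{Introduction}

A vector field that models a real system is known only up to some error, and one would like to know how much error its attractors can absorb. Conley's theory \cite{conley} guarantees that some positive amount is harmless. Meyer and McGehee \cite{MM}, building on McGehee's work on maps \cite{mcgehee}, supplied a number. They defined the intensity $\mu(A)$ of an attractor $A$ of $x'=f(x)$ through the reachable sets of $x'=f(x)+u(t)$, and proved that $A$ continues to every vector field $\hat f$ with $\fnorm{\hat f-f}<\mu(A)$. Yu and Wang \cite{YW} have since proved their conjecture relating $\mu(A)$ to the intensities of the time-$h$ maps. As far as we know, the continuation theorem itself has remained a one-sided estimate.

There is reason to suspect a gap. A control may push in a different direction each time the state revisits a point, and it has to steer only one trajectory. A vector field must choose one direction at each point, continuously, for all trajectories at once. We show that there is nevertheless no gap:
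\begin{itemize}
\item[(i)] $\mu(A)$ is exactly the radius of the largest ball of vector fields in which $A$ continues. This holds for the strict notion of continuation in \cite{MM} and for Conley's more permissive one (Theorem~\ref{main}).
\item[(ii)] If $A$ is chain transitive, $\mu(A)$ is also the distance from $f$ to the vector fields with no attractor in the domain of attraction $\DA$. For general $A$, a variant of intensity gives this distance exactly (Theorem~\ref{loss} and Corollary~\ref{transitive}).
\item[(iii)] Intensity extends to arbitrary isolated invariant sets, a problem raised in \cite[Section 7]{MM}, and it gives their exact radius of isolation (Theorem~\ref{iso}).
\end{itemize}
A planar example shows what the destructive perturbations look like.

\begin{example}\label{intro}
Identify the Euclidean plane with $\mathbb C$, fix $\Omega>4$, and let $f(z)=(i\Omega-1+|z|)z$ for $|z|\le2$, extended to a bounded Lipschitz field. The origin is an attractor whose domain is the open unit disc. The inward speed $|z|(1-|z|)$ peaks at $1/4$, so the intensity is $1/4$.

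Constant forcing is far from optimal. On the circle $|z|=1/4$ the field $f$ has length greater than $1$ and winding number one. Every field within distance $1$ of $f$ therefore has an equilibrium inside this circle. For $f+c$ with $c$ constant this equilibrium is a sink, because the symmetric part of $Df$ is negative definite there.

Now add $(1+\epsilon)(1-|z|)z$ to $f$ inside the unit disc, and nothing outside. This perturbation has size $(1+\epsilon)/4$ and vanishes at the origin. The new field in the disc is $(i\Omega+\epsilon(1-|z|))z$, and all of its orbits but one tend to the unit circle. No attractor remains in the disc, although an equilibrium does. \hfill //
\end{example}

To do the same without symmetry, we write the unknown field as a quotient $J/\rho$ of a flux and a density. The constraint $\norm{J-\rho f}\le r\rho$ and the sign of $\dv J$ are both preserved when pairs $(\rho,J)$ are added, so trajectories that cross one another can simply be superposed. The use of densities, and the convexity they bring to control problems, is due to Rantzer \cite{rantzer}. Recovering a feedback from occupation measures is a familiar device in control; see for example \cite{majumdar}. The closest relative of (ii) that we know is Rifford's theorem \cite{rifford} that asymptotically controllable driftless systems admit smooth feedbacks which stabilize almost every orbit. His proof uses semiconcave Lyapunov functions. Here there is a drift, and the perturbation must be Lipschitz up to an invariant set of arbitrary shape, on which it vanishes. We achieve this with a construction on dyadic scales in the spirit of Whitney \cite{whitney}.

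Section~\ref{sec:prelim} fixes definitions and recalls the lower bound. Section~\ref{sec:poly} replaces controlled trajectories by paths in a graph. Section~\ref{sec:dens} develops the densities and uses them to connect two invariant sets without disturbing either. Section~\ref{sec:cont} proves (i) and (ii), and Section~\ref{sec:iso} proves (iii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector fields and attractors}

Fix any norm $\norm{\cdot}$ on $\R^n$. We write $d(x,S)$ for the distance from $x$ to a set $S$, and $\Nb_\epsilon(S)=\{x: d(x,S)<\epsilon\}$. A \emph{vector field} is a bounded, locally Lipschitz map $g:\R^n\to\R^n$. Its flow is $\varphi_g^t$, and $\fnorm{g}=\sup_x\norm{g(x)}$. The word \emph{Lipschitz} by itself means globally Lipschitz. As in \cite{MM}, the unperturbed field $f$ is Lipschitz, and we let $L\ge1$ be a Lipschitz constant for it.

For a compact set $N$, let $\Inv(N,g)$ be the union of the complete $g$-orbits contained in $N$. If this set lies in $\intr N$, it is an \emph{isolated invariant set} and $N$ is an \emph{isolating neighborhood}. An \emph{attractor} is a nonempty compact invariant set $A$ that is the omega limit set of one of its neighborhoods. Its \emph{domain of attraction} $\DA$ consists of the points whose orbits tend to $A$. An \emph{attractor block} for $g$ is a nonempty compact set $B$ with $\varphi_g^t(B)\subset\intr B$ for all $t>0$.

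We use the following standard facts \cite{conley}, \cite[Section 6.1]{MM}. The set $\DA$ is open and invariant, and each of its compact invariant subsets lies in $A$. An attractor block $B$ is an isolating neighborhood, its invariant part $\omega(B)$ is an attractor, and $B\subset\mathcal D(\omega(B))$. We say that $B$ is \emph{associated with} $\omega(B)$. Every neighborhood of an attractor contains a block associated with it.

\subsection{Reachable sets and intensity}

An \emph{$s$-trajectory} is a Lipschitz curve $x(t)$ with $\norm{x'-f(x)}\le s$ almost everywhere. This term always refers to $f$. The \emph{reachable set} $P_s(S)$ is the union of the forward $s$-trajectories that start in $S$. The \emph{intensity} of an attractor $A$ of $f$ is
\[
\mu(A)=\sup\{s\ge0: P_s(A)\text{ lies in a compact subset of }\DA\}.
\]
Part (b) of the next lemma is essentially \cite[Proposition 6.9]{MM}. We prove it because our perturbed fields need only be locally Lipschitz.

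\begin{lemma}\label{slack}
\textup{(a)} If $A$ is invariant under $f$, then $\Nb_\epsilon(P_s(A))\subset P_{s+(L+1)\epsilon}(A)$.

\textup{(b)} If $\fnorm{g-f}<s$, then $\varphi_g^T(\overline{P_s(S)})\subset\intr P_s(S)$ for all $T>0$. In particular, if $P_s(S)$ is nonempty and bounded, its closure is an attractor block for $g$.
\end{lemma}

\begin{proof}
(a) Let $x$ be an $s$-trajectory on $[0,T]$ starting in $A$. By prefixing an orbit segment in $A$ we may assume $T\ge1$. If $\norm v<\epsilon$, then $x(t)+\max(0,t-T+1)v$ is an $(s+(L+1)\epsilon)$-trajectory from $A$ to $x(T)+v$.

(b) Let $y$ be a $g$-orbit with $y(0)\in\overline{P_s(S)}$. For all sufficiently small $v$ and $v'$, the curve $y(t)+(1-t/T)v+(t/T)v'$ is an $s$-trajectory on $[0,T]$. Choose $v$ with $y(0)+v\in P_s(S)$ and let $v'$ vary.
\end{proof}

\subsection{Two notions of continuation}

\begin{definition}
Let $A$ be an attractor of $f$, let $\hat f$ be a vector field, and put $f_\lambda=f+\lambda(\hat f-f)$.

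(a) $A$ \emph{continues immediately} to $\hat f$ if some attractor block for $f$ associated with $A$ is also an attractor block for $\hat f$.

(b) $A$ \emph{continues along the segment} to $\hat f$ if there are sets $S_\lambda$, $0\le\lambda\le1$, with $S_0=A$ and the following property. For each $\lambda_0$ there is a compact set $N$ such that $S_\lambda=\Inv(N,f_\lambda)\subset\intr N$ for all $\lambda$ near $\lambda_0$.
\end{definition}

Notion (a) is that of \cite{MM}. Notion (b) is Conley's. It allows the isolating neighborhood to move, and it does not require $S_\lambda$ to be an attractor or to stay in $\DA$.

If $\fnorm{\hat f-f}<s<\mu(A)$, then by Lemma~\ref{slack}(b) the set $\overline{P_s(A)}\subset\DA$ is an attractor block for every $f_\lambda$. Hence $A$ continues in both senses. This is the theorem of Meyer and McGehee \cite[Theorem 6.12]{MM}.

\section{Polygonal Trajectories}\label{sec:poly}

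Escape to infinity calls for constructions that are uniform over $\R^n$. We obtain them from a periodic graph.

Fix $0\le s<s'$ and put $V=\fnorm f+s'$. Given $\tau>0$, choose a lattice $\Lambda=\eta\mathbb Z^n$ so fine that every point is within $\tau^2$ of $\Lambda$. For $p,q\in\Lambda$, draw an \emph{arrow} $p\to q$ if the motion from $p$ to $q$ at constant velocity in time $\tau$ is an $s'$-trajectory. Arrows have length at most $V\tau$.

\begin{lemma}\label{lattice}
For all sufficiently small $\tau$ the following holds. If $x$ is an $s$-trajectory and $p,q\in\Lambda$ lie within $2\tau^2$ of $x(t)$ and $x(t+\tau)$ respectively, then $p\to q$.
\end{lemma}

\begin{proof}
The velocity $(q-p)/\tau$ is within $4\tau$ of the mean of $x'$ over $[t,t+\tau]$, and that mean is within $s$ of the mean of $f(x)$. This piece of $x$ and the segment $[p,q]$ both lie within $O(\tau)$ of $x(t)$. So the straight motion is an $(s+O(\tau))$-trajectory, with a constant that depends only on $s$, $L$ and $\fnorm f$.
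\end{proof}

Arrows may cross, so we subdivide them. Consider all segments of length at most $V\tau$ with endpoints in $\Lambda$. A \emph{vertex} is a point of $\Lambda$ or a point where two nonparallel such segments meet. The vertices form a discrete periodic set. Cut every arrow of positive length at the vertices on it. The pieces, each with the velocity of its arrow, are the \emph{edges} of a locally finite directed graph $G$. Two edges either occupy the same segment or share at most an endpoint. Every walk in $G$ is an $s'$-trajectory.

Let $\zeta_\epsilon$ be a smooth probability density on $\R$ that is positive exactly on $(-\epsilon,\epsilon)$. For an $s'$-trajectory $y$ put $\tilde y=y*\zeta_\epsilon$, at those times for which the convolution is defined. Then $\norm{\tilde y-y}\le V\epsilon$, the second derivative of $\tilde y$ is bounded, and $\tilde y$ is an $(s'+2LV\epsilon)$-trajectory by convexity of the norm.

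\begin{lemma}\label{smooth}
Let $s''>s'$. Suppose that $y$ follows a simple path in $G$, finite or infinite, or runs periodically around a simple closed path with at least three edges. For small $\epsilon$, the curve $\tilde y$ is smoothly embedded and is a solution of a Lipschitz field $g$ with $\fnorm{g-f}\le s''$.
\end{lemma}

\begin{proof}
Up to lattice translation there are finitely many possible edges and velocities. So there is $c>0$ with three properties. Each edge takes time at least $c$. Disjoint edges are at least $c$ apart. Any two edge velocities that do not point in opposite directions admit a linear functional of norm one that is at least $c$ on both. Consecutive edges of $y$ do not point in opposite directions, and nonconsecutive edges are disjoint.

In the periodic case, measure $|t-t'|$ modulo the period. Let $\epsilon<c/4$. If $|t-t'|\le c/2$, the values of $\tilde y'$ between $t$ and $t'$ are convex combinations of two consecutive velocities. Hence $\norm{\tilde y(t)-\tilde y(t')}\ge c|t-t'|$. If $|t-t'|\ge c/2$, then $\norm{y(t)-y(t')}\ge\min(c,c^2/2)$. For small $\epsilon$ we conclude that
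\[
\norm{\tilde y(t)-\tilde y(t')}\ge c'\min(|t-t'|,1)
\]
for some $c'>0$. The control $\tilde y'-f(\tilde y)$ is Lipschitz in time and has norm at most $s''$. By the last inequality it is a Lipschitz function of position on the curve. Extend each coordinate to a Lipschitz function on $\R^n$, compose with the radial retraction onto the ball of radius $s''$, and add the result to $f$.
\end{proof}

\begin{corollary}\label{ray}
Let $A$ be an attractor with $P_s(A)$ unbounded, and let $s''>s$. Some Lipschitz field $g$ with $\fnorm{g-f}\le s''$ has a forward orbit that lies in $P_{s''}(A)$ and tends to infinity.
\end{corollary}

\begin{proof}
Take $s<s'<s''$ and $\tau$ small. Finitely many lattice points lie within $\tau^2$ of $A$. By Lemma~\ref{lattice}, infinitely many vertices of $G$ can be reached from one of them. K\"onig's lemma gives an infinite simple path from that point, and such a path tends to infinity. Apply Lemma~\ref{smooth}. The resulting orbit starts within $\tau^2+V\epsilon$ of $A$, so for small $\tau$ and $\epsilon$ it lies in $P_{s''}(A)$ by Lemma~\ref{slack}(a).
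\end{proof}

\section{Densities and Fluxes}\label{sec:dens}

\subsection{Packets}

A \emph{pair} $(\rho,J)$ consists of a function $\rho\ge0$ and an $\R^n$-valued function $J$. It is \emph{$s$-admissible for $g$} if $\norm{J-\rho g}\le s\rho$. Positive linear combinations of $s$-admissible pairs are $s$-admissible. Where $\rho>0$, the quotient $J/\rho$ is within $s$ of $g$.

Fix a smooth probability density $K$ on $\R^n$ that is positive exactly on the open unit ball, and put $K_\epsilon(x)=\epsilon^{-n}K(x/\epsilon)$. Given a Lipschitz center $y(t)$ and a smooth radius $\epsilon(t)>0$ for $0\le t\le T$, let
\[
k(t,x)=K_{\epsilon(t)}(x-y(t)),\qquad v(t,x)=y'(t)+\frac{\epsilon'(t)}{\epsilon(t)}\,(x-y(t)).
\]
The corresponding \emph{packet} is the smooth, compactly supported pair
\[
\rho=\int_0^Tk\,dt,\qquad J=\int_0^Tkv\,dt.
\]
Direct differentiation gives $\partial_tk+\dv(kv)=0$ for almost every $t$, so
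\begin{equation}\label{packet}
\dv J=k(0,\cdot)-k(T,\cdot).
\end{equation}
Note that $\rho>0$ wherever $k(0,\cdot)>0$. A packet of constant radius $\epsilon$ along an $s$-trajectory is $(s+L\epsilon)$-admissible for $f$.

\subsection{Collars around invariant sets}

We next build a pair that drains a neighborhood of an invariant set into that set. The density blows up there, at a rate that keeps $J/\rho$ Lipschitz.

Let $g$ be a Lipschitz field, $Z$ a nonempty closed set, and $\gamma\ge1$. Put
\[
w(x)=e^{-\norm x},\qquad \bar d(x)=\min(1,d(x,Z)),\qquad m=w\,\bar d^{\,-\gamma}.
\]
Call a locally Lipschitz pair on $\R^n\setminus Z$ \emph{tame} if, with $H=J-\rho g$ and some constant $C$,
\[
\rho+\bar d\,\norm{D\rho}+\bar d^{\,-1}\norm H+\norm{DH}\le Cm\quad\text{almost everywhere.}
\]
Sums of tame pairs are tame. The pair $(w,wg)$ is tame, and so is every packet.

\begin{lemma}\label{tame}
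Let $(\rho,J)$ be tame, and set $\hat f=J/\rho$ off $Z$ and $\hat f=g$ on $Z$. If $\rho/m$ is bounded away from zero on $\R^n\setminus Z$, then $\hat f$ is Lipschitz. If this holds only on $\Nb_\epsilon(Z)\setminus Z$, then $\hat f$ is locally Lipschitz on $\Nb_\epsilon(Z)$.
\end{lemma}

\begin{proof}
Off $Z$, the function $h=\hat f-g=H/\rho$ satisfies $\norm h\le C'\bar d$ and $\norm{Dh}\le C'$. Take two points $x,y$, lying in a small ball in the second case. If $[x,y]$ misses $Z$, the derivative bound gives $\norm{h(x)-h(y)}\le C'\norm{x-y}$. Otherwise $\norm{h(x)}+\norm{h(y)}\le C'(d(x,Z)+d(y,Z))\le C'\norm{x-y}$.
\end{proof}

\begin{proposition}\label{collar}
Let $g$ be a vector field with Lipschitz constant $L\ge1$, let $Z$ be a nonempty closed $g$-invariant set, and let $0<\delta\le1$. Write $d=d(\cdot,Z)$. There are a smooth pair $(\rho,J)$ on $\R^n\setminus Z$ and a constant $c>0$ such that:
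\begin{itemize}
\item[(a)] the pair is $3L\delta$-admissible for $g$ and vanishes where $d\ge\delta$;
\item[(b)] $\dv J\ge0$ everywhere, while $\rho>0$ and $\dv J\ge cw$ where $0<d\le\delta/2$;
\item[(c)] the pair is tame, and $\rho\ge cm$ where $0<d<\delta/8$.
\end{itemize}
The exponent $\gamma$ in \textup{(c)} depends only on $L$, $\fnorm g$, the norm and $K$.
\end{proposition}

We call this pair a \emph{collar} of width $\delta$.

\begin{proof}
Let $T=(\log2)/L$. For $0\le t\le T$, the map $\varphi_g^t$ and its inverse are $2$-Lipschitz and carry $Z$ onto itself. For $j\ge0$ let $\epsilon_j=2^{-j}\delta$, and let $Z_j$ be a maximal $(\epsilon_j/8)$-separated subset of $Z$. Then $\varphi_g^t(Z_j)$ is $(\epsilon_j/16)$-separated and comes within $\epsilon_j/4$ of every point of $Z$.

For $z\in Z_j$ take the packet on $[0,T]$ with center $\varphi_g^t(z)$ and radius $\epsilon_je^{-2Lt}$. This radius shrinks from $\epsilon_j$ to $\epsilon_j/4$. The velocity is
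\[
v(t,x)=g(\varphi_g^t(z))-2L(x-\varphi_g^t(z)).
\]
Thus $v-g$ is $3L$-Lipschitz in $x$, and its norm is at most $3L\epsilon_j$ on the support of $k(t,\cdot)$. Let $(\rho_j,J_j)$ be the sum of these packets with weights $w(z)$, and put $H_j=J_j-\rho_jg$. This pair is $3L\delta$-admissible for $g$ and vanishes where $d\ge\epsilon_j$.

In what follows, $c_0$ and $C_0$ are positive constants that depend only on $L$, $\fnorm g$, the norm and $K$. On the support of the packet of $z$ we have $\norm{x-z}\le T\fnorm g+1$, so $w(z)$ is comparable to $w(x)$. At each time $t$, separation bounds the number of kernels $k(t,\cdot)$ that are nonzero at a given point. Therefore
\begin{equation}\label{upper}
\rho_j+\epsilon_j\norm{D\rho_j}+\epsilon_j^{-1}\norm{H_j}+\norm{DH_j}\le C_0w\epsilon_j^{-n}.
\end{equation}
For $t\le T/2$ the radius is at least $\epsilon_j/2$, and a point with $d\le\epsilon_j/8$ is within $3\epsilon_j/8$ of some center. Hence
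\begin{equation}\label{lower}
\rho_j\ge c_0w\epsilon_j^{-n}\quad\text{where }d\le\epsilon_j/8.
\end{equation}

By \eqref{packet}, $\dv J_j=a_j-b_j$, where $a_j\ge0$ is the sum of the weighted initial kernels and $b_j\ge0$ is the sum of the final ones. A point with $d\le\epsilon_j/2$ is within $5\epsilon_j/8$ of $Z_j$, so $a_j\ge c_0w\epsilon_j^{-n}$ there. On the other hand, $b_j\le C_0w\epsilon_j^{-n}$, and $b_j$ vanishes unless $d\le\epsilon_j/4=\epsilon_{j+1}/2$. With $Q=\max(2,C_0/c_0)$ it follows that $b_j\le Qa_{j+1}$. Define
\[
(\rho,J)=\sum_{j\ge0}Q^j(\rho_j,J_j).
\]
The sum is locally finite off $Z$, and (a) holds. Moreover
\[
\dv J=a_0+\sum_{j\ge0}Q^j(Qa_{j+1}-b_j)\ge a_0,
\]
and $\rho>0$ wherever $a_0>0$. This gives (b).

Define $\gamma$ by $2^\gamma=2^nQ$. Where $\epsilon_{i+1}\le d<\epsilon_i$, only the terms with $j\le i$ contribute. After multiplication by $Q^j$, each of the four bounds in \eqref{upper} grows in $j$ with ratio at least $2$, so each sum is at most twice the bound for $j=i$. Since $Q^i\epsilon_i^{-n}=\delta^{\gamma-n}\epsilon_i^{-\gamma}$, the pair is tame. If $d<\delta/8$, then $i\ge3$, and \eqref{lower} with $j=i-3$ completes the proof of (c).
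\end{proof}

\subsection{Connecting two invariant sets}

\begin{proposition}\label{connect}
Let $g$ be a Lipschitz field with $\fnorm{g-f}\le s<r$. Let $Z_-$ and $Z_+$ be disjoint closed $g$-invariant sets, with $Z_-$ compact, and suppose that an $s$-trajectory leads from $Z_-$ to $Z_+$. Then there is a Lipschitz field $\hat f$ such that $\fnorm{\hat f-f}<r$, $\hat f=g$ on $Z_-\cup Z_+$, and every attractor block for $\hat f$ that contains $Z_-$ meets $Z_+$.
\end{proposition}

\begin{proof}
Enlarge $L$ so that it serves for $g$ as well as $f$. Choose $\delta\le1$ with $s+3L\delta<r$ and with $2\delta$ less than the distance between $Z_-$ and $Z_+$. We add four pairs.
\begin{itemize}
\item $(\rho_+,J_+)$ is a collar of width $\delta$ around $Z_+$ for $g$.
\item $(\rho_-,J_-)$ is chosen so that $(\rho_-,-J_-)$ is a collar of width $\delta$ around $Z_-$ for $-g$. Thus $\dv J_-\le0$.
\item $(\rho_0,J_0)$ is the packet of radius $\delta/2$ along the given trajectory. By \eqref{packet}, $\dv J_0=\alpha-\beta$, where $\alpha$ and $\beta$ are probability densities supported within $\delta/2$ of $Z_-$ and $Z_+$ respectively.
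\item $(w,wg)$ is a background pair, which keeps the density positive.
\end{itemize}
By Proposition~\ref{collar}(b), there is $\kappa>0$ with
\begin{equation}\label{dominate}
\dv J_-\le-\kappa\alpha\ \text{ off }Z_-,\qquad \dv J_+\ge\kappa\beta\ \text{ off }Z_+.
\end{equation}
The function $\dv(wg)$ is integrable, so we can choose $\kappa'>0$ with $\kappa'\int|\dv(wg)|<\kappa$. Put
\[
\rho=\rho_-+\rho_++\kappa\rho_0+\kappa'w,\qquad J=J_-+J_++\kappa J_0+\kappa'wg.
\]
This pair is $(s+3L\delta)$-admissible for $f$. It is tame for $g$ and $Z=Z_-\cup Z_+$, because the two collars have the same exponent $\gamma$. The ratio $\rho/m$ is bounded below, by the collars where $d(x,Z)<\delta/8$ and by the background elsewhere. So Lemma~\ref{tame} gives a Lipschitz field $\hat f$, equal to $J/\rho$ off $Z$ and to $g$ on $Z$, with $\fnorm{\hat f-f}<r$.

Suppose that $B$ is an attractor block for $\hat f$ that contains $Z_-$ and misses $Z_+$. Write $\varphi=\varphi_{\hat f}$. Choose a Lipschitz function $\theta_0:\R^n\to[0,1]$ that equals $1$ on $\varphi^1(B)$ and $0$ off $B$, and set
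\[
\theta(x)=\int_0^1\theta_0(\varphi^{-t}(x))\,dt.
\]
Then $\theta$ is Lipschitz, takes values in $[0,1]$, and vanishes off $B$. It equals $1$ on $\varphi^2(B)$, which is a neighborhood of the invariant set $Z_-$. Its derivative along the flow is $\theta_0(x)-\theta_0(\varphi^{-1}(x))$. This is nonnegative, since $\theta_0(\varphi^{-1}(x))>0$ forces $x\in\varphi^1(B)$. Thus $\nabla\theta$ has compact support disjoint from $Z$, and
\begin{equation}\label{flux}
\int\nabla\theta\cdot J=\int\rho\,\nabla\theta\cdot\hat f\ge0.
\end{equation}
The fields $(1-\theta)J_-$ and $\theta J_+$ are Lipschitz with compact support. Integration by parts and \eqref{dominate} give
\begin{align*}
\int\nabla\theta\cdot J_-&=\int(1-\theta)\dv J_-\le-\kappa\int(1-\theta)\alpha,\\
\int\nabla\theta\cdot J_+&=-\int\theta\dv J_+\le-\kappa\int\theta\beta,\\
\kappa\int\nabla\theta\cdot J_0&=-\kappa\int\theta\alpha+\kappa\int\theta\beta.
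\end{align*}
These three terms sum to at most $-\kappa$. The background contributes $-\kappa'\int\theta\dv(wg)<\kappa$. This contradicts \eqref{flux}.
\end{proof}

\section{Continuation and Loss of Attractors}\label{sec:cont}

\subsection{Continuation inside a fixed domain}

We first show that, when $A$ and the complement of its domain are held fixed, continuation along a segment yields an attractor block.

\begin{lemma}\label{segment}
Suppose that $\hat f=f$ on $A$ and outside $\DA$, and that $A$ continues along the segment to $\hat f$. Then $\hat f$ has an attractor block $B$ with $A\subset B\subset\DA$.
\end{lemma}

\begin{proof}
The sets $A$ and $\R^n\setminus\DA$ are invariant under every $f_\lambda$, with dynamics independent of $\lambda$. Hence $S_\lambda\cap A$ and $S_\lambda\setminus\DA$ are locally constant in $\lambda$. It follows that $A\subset S_\lambda\subset\DA$ for all $\lambda$.

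Call $\lambda$ \emph{good} if $f_\lambda$ has an attractor $C\supset A$ that is a relatively open subset of $S_\lambda$. The value $0$ is good. If $1$ is good, a small block around $C$ proves the lemma. So it suffices to show that goodness is locally constant.

Fix $\lambda_0$ and a corresponding set $N$. There are a neighborhood $O=\Nb_\epsilon(S_{\lambda_0})$ with $\overline O\subset N$ and an interval $I$ about $\lambda_0$ such that, for $\lambda\in I$, we have $S_\lambda=\Inv(N,f_\lambda)\subset O$ and
\begin{equation}\label{inside}
\text{a forward $f_\lambda$-orbit that starts in $\overline O$ and stays in $N$ never meets $\partial N$.}
\end{equation}
Indeed, if \eqref{inside} failed for $\epsilon\to0$ and $\lambda\to\lambda_0$, the times of contact with $\partial N$ would tend to infinity. A limit of the contact points would then lie in $S_{\lambda_0}\cap\partial N$, which is empty. With $\epsilon$ fixed, compactness gives $S_\lambda\subset O$ after shrinking $I$.

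Let $O_A$ be the union of the finitely many components of $O$ that meet $A$. Let $I'$ be the set of $\lambda\in I$ for which all forward $f_\lambda$-orbits from $O_A$ stay in $N$. It is closed in $I$. We show that it is open in $I$ and consists exactly of the good values in $I$.

Let $\lambda\in I'$, and let $O_i$ be a component of $O_A$. Then $\omega(O_i)$ is a connected subset of $S_\lambda\subset O$. It contains the nonempty invariant set $S_\lambda\cap O_i$, so it lies in $O_i$. Thus $\omega(O_A)=S_\lambda\cap O_A$ is an attractor, and $\lambda$ is good. Moreover, some time-$T$ map with $T>0$ sends $\overline{O_A}$ into $O_A$, and by \eqref{inside} the intervening orbits lie in $\intr N$. Both conditions persist for nearby $\lambda$, so $I'$ is open in $I$.

Conversely, let $\lambda\in I$ be good. Choose a block $B\subset N$ associated with $C$ such that $B\cap S_\lambda=C$. Let $Y$ be the set of points of $O$ whose forward orbits stay in $N$ and enter $\intr B$. By \eqref{inside}, $Y$ is open. Suppose that points $x_k\in Y$ converge to $x\in O$, and let $t_k$ be their first times in $B$. If $t_k\to\infty$, the entry points accumulate at a point of $\partial B\cap S_\lambda$, which is empty. So a subsequence of $t_k$ is bounded, and $x\in Y$. Hence $Y$ is open and closed in $O$. It contains $A$, so it contains $O_A$, and $\lambda\in I'$.
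\end{proof}

\subsection{Intensity equals continuation distance}

\begin{theorem}\label{main}
Let $A$ be an attractor of a bounded Lipschitz vector field $f$ on $\R^n$, and let $r>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $r\le\mu(A)$;
\item[(ii)] $A$ continues immediately to every $\hat f$ with $\fnorm{\hat f-f}<r$;
\item[(iii)] $A$ continues along the segment to every $\hat f$ with $\fnorm{\hat f-f}<r$.
\end{itemize}
If $r>\mu(A)$, then \textup{(ii)} and \textup{(iii)} both fail for one Lipschitz field $\hat f$ that agrees with $f$ on $A$ and outside $\DA$.
\end{theorem}

\begin{proof}
We recalled in Section~\ref{sec:prelim} that (i) implies (ii) and (iii). Let $r>\mu(A)$ and write $D=\DA$. We construct a Lipschitz field $\hat f$, with $\fnorm{\hat f-f}<r$ and $\hat f=f$ off $D\setminus A$, that has no attractor block $B$ satisfying $A\subset B\subset D$. Then (ii) fails by definition, and (iii) fails by Lemma~\ref{segment}.

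If $P_s(A)\not\subset D$ for some $s<r$, apply Proposition~\ref{connect} with $g=f$, $Z_-=A$ and $Z_+=\R^n\setminus D$.

Suppose instead that $P_s(A)\subset D$ for all $s<r$. Choose $\mu(A)<s<s'<r$. By Lemma~\ref{slack}(a), $\overline{P_s(A)}\subset D$. Since $s>\mu(A)$, the set $P_s(A)$ must be unbounded. Corollary~\ref{ray} gives a Lipschitz field $g_0$ with $\fnorm{g_0-f}\le s'$ and a forward orbit $Y\subset P_{s'}(A)$ of $g_0$ that tends to infinity. Discard an initial piece so that $Y$ misses $\Nb_2(A)$. By Lemma~\ref{slack}(a) again, $\Nb_\epsilon(Y)\subset D$ for some $\epsilon\in(0,1)$. Let $\chi:\R^n\to[0,1]$ be Lipschitz, equal to $1$ on $Y$ and to $0$ off $\Nb_\epsilon(Y)$, and put
\[
g=f+\chi\,(g_0-f).
\]
Then $g=f$ near $A$ and outside $D$, and $Y$ is a forward orbit of $g$.

Let $\Gamma$ be the closure of the complete $g$-orbit containing $Y$. A small attractor block around $A$ is also a block for $g$, and an orbit that tends to infinity cannot enter it. Hence $\Gamma\cap A=\varnothing$. An $s'$-trajectory leads from $A$ to $\Gamma$, so Proposition~\ref{connect} applies to $g$ with $Z_-=A$ and $Z_+=\Gamma\cup(\R^n\setminus D)$. Let $\hat f$ be the resulting field.

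Suppose that $\hat f$ has a block $B$ with $A\subset B\subset D$. Then $B$ meets $\Gamma$. Flowing for one unit of time, we see that $\intr B$ meets $\Gamma$, so $B$ contains a point of the orbit whose closure is $\Gamma$. This is an orbit of $\hat f$ that tends to infinity, which contradicts the forward invariance of $B$.
\end{proof}

\subsection{Removing every attractor from the domain}

When continuation fails, smaller attractors may survive inside $\DA$. The size of the perturbation needed to remove them all is governed by the point of $A$ from which escape is hardest. Define
\[
\nu(A)=\sup\{s\ge0:\text{for some }a\in A,\ P_s(a)\text{ lies in a compact subset of }\DA\}.
\]
Clearly $\nu(A)\ge\mu(A)$.

\begin{theorem}\label{loss}
The distance from $f$ to the set of vector fields with no attractor contained in $\DA$ is $\nu(A)$. More precisely:
\begin{itemize}
\item[(a)] Every vector field $\hat f$ with $\fnorm{\hat f-f}<\nu(A)$ has an attractor in $\DA$.
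\item[(b)] For every $r>\nu(A)$ there is a vector field $\hat f$ with $\fnorm{\hat f-f}<r$, smooth on $\DA$ and equal to $f$ elsewhere, such that the $\hat f$-orbit of Lebesgue almost every point of $\DA$ eventually leaves each compact subset of $\DA$ forever. If $\DA$ is bounded, $\hat f$ is Lipschitz.
\end{itemize}
\end{theorem}

\begin{proof}
Write $D=\DA$. For (a), choose $s>\fnorm{\hat f-f}$ and $a\in A$ such that $\overline{P_s(a)}$ is a compact subset of $D$. By Lemma~\ref{slack}(b) this set is an attractor block for $\hat f$.

For (b), choose $\nu(A)<s<s'<r$ and $\delta\le1$ with $3L\delta<r$. Let $Z=\R^n\setminus D$ and $d=d(\cdot,Z)$, and let $(\rho_*,J_*)$ be a collar of width $\delta$ around $Z$ for $f$. If $Z$ is empty, take $d=\infty$ and omit the collar. Choose $\tau$ as in Lemma~\ref{lattice}, so small that
\[
V\tau+2\tau^2\le\delta/8,\qquad s'+2L\tau^2<r.
\]
Let $\Lambda_0=\{p\in\Lambda:d(p)\ge\delta/4\}$.

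We claim that from each $p\in\Lambda_0$ there is a simple path of arrows that either is infinite and stays in $\Lambda_0$, or stays in $\Lambda_0$ until its last point, which is not in $\Lambda_0$. If not, K\"onig's lemma shows that the set $R$ of lattice points reachable from $p$ is a finite subset of $\Lambda_0$. The $f$-orbit of $p$ is within $\tau^2$ of some $a\in A$ at some time $k\tau$. By Lemma~\ref{lattice}, $R$ contains a point within $2\tau^2$ of $a$. By the same lemma, every $s$-trajectory from $a$ is within $2\tau^2$ of $R$ at all multiples of $\tau$. So $P_s(a)$ lies in the closed $(\delta/8)$-neighborhood of $R$, which is a compact subset of $D$. This contradicts $s>\nu(A)$ and proves the claim.

List the points of $\Lambda_0$ as $p_1,p_2,\dots$, and choose such a path from each. Let $(\rho_i,J_i)$ be the sum of the packets of radius $2\tau^2$ along the arrows of the $i$th path. These packets vanish where $d<\delta/8$. By \eqref{packet},
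\[
\dv J_i=K_{2\tau^2}(\cdot-p_i)-\beta_i.
\]
Here $\beta_i=0$ if the path is infinite. Otherwise $\beta_i$ is the kernel at the last point, and it has compact support in $\{0<d\le\delta/2\}$. By Proposition~\ref{collar}(b) we can choose $0<\kappa_i\le2^{-i}$ with $\kappa_i\beta_i\le2^{-i-1}\dv J_*$. Put
\[
(\rho,J)=(\rho_*,J_*)+\sum_i\kappa_i(\rho_i,J_i)\quad\text{on }D.
\]
An arrow occurs at most once in each path, so its total weight is at most $1$. A compact set meets the packets of only finitely many arrows. Hence the sum is smooth and may be differentiated term by term, giving
\[
\dv J\ge\tfrac12\dv J_*+\sum_i\kappa_iK_{2\tau^2}(\cdot-p_i).
\]
The first term is positive where $0<d\le\delta/2$. Every other point of $D$ is within $\tau^2$ of some $p_i$. Thus $\dv J>0$ on $D$, and for the same reasons $\rho>0$ on $D$.

Let $\hat f=J/\rho$ on $D$ and $\hat f=f$ on $Z$. Admissibility gives $\fnorm{\hat f-f}\le\max(3L\delta,\,s'+2L\tau^2)<r$. On $\Nb_{\delta/8}(Z)$ only the collar contributes, so $\hat f$ is locally Lipschitz there by Lemma~\ref{tame}. Therefore $\hat f$ is a vector field, and it leaves $Z$ and $D$ invariant. If $D$ is bounded, $\hat f-f$ has compact support and is Lipschitz.

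It remains to follow the orbits, which we do by Rantzer's argument \cite{rantzer}. Write $\varphi=\varphi_{\hat f}$ and let $E\subset D$ be compact. Liouville's formula gives
\[
\int_E\rho-\int_{\varphi^{-T}(E)}\rho=\int_0^T\!\!\int_{\varphi^{-t}(E)}\dv J\,dx\,dt=\int_D\dv J(x)\int_0^T\mathbf 1_E(\varphi^t(x))\,dt\,dx.
\]
The left side is at most $\int_E\rho<\infty$ for every $T$. Since $\dv J>0$, almost every forward orbit spends only a finite total time in $E$. Apply this to a sequence of compact sets whose interiors exhaust $D$. Because $\hat f$ is bounded, an orbit that returns to a compact set at arbitrarily late times spends infinite time in any neighborhood of that set. This proves (b). In particular, $D$ contains no attractor block for $\hat f$, and hence no attractor.
\end{proof}

An attractor is chain transitive exactly when it contains no smaller attractor \cite{conley}. Attracting equilibria, limit cycles, and attractors with a dense forward orbit are examples.

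\begin{corollary}\label{transitive}
If $A$ contains no smaller attractor, then $\mu(A)$ is the distance from $f$ to the set of vector fields with no attractor contained in $\DA$.
\end{corollary}

\begin{proof}
Let $s>0$ and $a\in A$ be such that $B=\overline{P_s(a)}$ is a compact subset of $\DA$. By Lemma~\ref{slack}(b), $B$ is a block for $f$. Its attractor lies in $A$, so it equals $A$. Then $A\subset\varphi_f^1(B)\subset P_s(a)$, and therefore $P_s(A)\subset B$. Thus $\nu(A)\le\mu(A)$.
\end{proof}

\begin{example}
The hypothesis of Corollary~\ref{transitive} cannot be dropped. Let $f$ be a field on $\R$ whose zeros are sources at $-1,1,3$ and sinks at $0,2$. Suppose that the maxima of $|f|$ on the four gaps are $2,2,1,1$, from left to right. The attractor $A=[0,2]$ has domain $(-1,3)$. Escape from the point $2$ is easiest and gives $\mu(A)=1$. Escape from $0$ is hardest and gives $\nu(A)=2$. \hfill //
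\end{example}

\section{Intensity of Isolated Invariant Sets}\label{sec:iso}

A saddle has no open domain of attraction, so its intensity must be defined differently. We use isolating neighborhoods for differential inclusions, as studied in \cite{mrozek,thieme}.

\begin{definition}
Let $S$ be a nonempty isolated invariant set of $f$. Its \emph{intensity} $\mu_{\rm iso}(S)$ is the supremum of the $s\ge0$ for which there is a compact set $N$ such that $\Inv(N,f)=S$ and no $s$-trajectory $x:\R\to N$ meets $\partial N$.
\end{definition}

This number is positive. Indeed, by the Arzel\`a--Ascoli theorem, $s$-trajectories in $N$ that meet $\partial N$ with $s\to0$ would yield an orbit of $f$ in $N$ that meets $\partial N$. To show that $\mu_{\rm iso}$ is exact, we must imitate a controlled trajectory for all time by a true orbit.

\begin{proposition}\label{realize}
Let $x:\R\to\R^n$ be a bounded $s$-trajectory, and let $r>s$ and $a>0$. Some Lipschitz field $g$ with $\fnorm{g-f}<r$ has a complete orbit that stays within $a$ of $x(\R)$ and passes within $a$ of $x(0)$.
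\end{proposition}

\begin{proof}
Take $s<s'<s''<r$ and $\tau$ small. Choose lattice points $p_k$ within $\tau^2$ of $x(k\tau)$ for $k\in\mathbb Z$. The arrows $p_k\to p_{k+1}$ trace out a finite subgraph $G'$ of $G$ that lies within $a/2$ of $x(\R)$.

Call a vertex $q$ \emph{resting} if $\norm{f(q)}\le s'$. This holds if $q\to q$. By convexity it also holds if $q$ is an endpoint of a segment occupied by edges in both directions. A \emph{cycle} is a resting vertex or a simple closed path with at least three edges. If $p_0$ lies on a cycle of $G'$, we are done: take $g=f-f(p_0)$ in the first case, and use Lemma~\ref{smooth} in the second.

Otherwise $p_0$ lies on no closed walk in $G'$, so no other vertex both precedes and follows it. Since $G'$ is finite, following the arrows backward and forward from $p_0$ leads to cycles $\Gamma_-$ and $\Gamma_+$. They are disjoint, and a simple path through $p_0$ leads from $\Gamma_-$ to $\Gamma_+$, meeting them only at its ends. Let $y$ be the $s'$-trajectory that runs around or rests on $\Gamma_-$, follows this path with $y(0)=p_0$, and then runs around or rests on $\Gamma_+$.

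For small $\epsilon$, the mollified curve $\tilde y$ is an $s''$-trajectory. For large $\pm t$ it sweeps out a set $\tilde\Gamma_\pm$, which is a point or a smoothly embedded circle. The positive half of $\tilde y$ misses $\tilde\Gamma_-$, and the negative half misses $\tilde\Gamma_+$. On any compact interval about $0$ on which it avoids both sets, $\tilde y$ is an embedding. To see this, apply Lemma~\ref{smooth} to the simple path, extended by one edge of $\Gamma_\pm$ when that cycle is a closed path. At a resting end, $\tilde y$ moves along the terminal edge with positive speed until it reaches the vertex.

Let $e_\pm$ be the Euclidean distance to $\tilde\Gamma_\pm$. Let $\pi_\pm$ be the nearest point projection, which is smooth near $\tilde\Gamma_\pm$, and let $u_\pm$ be the velocity of the periodic or constant motion on $\tilde\Gamma_\pm$. Along the fields
\[
v_\pm(z)=u_\pm(\pi_\pm z)\mp(z-\pi_\pm z)
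\]
we have $e_\pm'=\mp e_\pm$. Choose $b>0$ so small that the tubes $T_\pm=\{e_\pm\le b\}$ are disjoint, each misses the opposite half of $\tilde y$, and $\norm{v_\pm-f}<r$ on $T_\pm$. By Sard's theorem we may assume that $\tilde y$ meets their boundaries transversally. Let $t_+$ be its first positive time in $T_+$, and $t_-$ its last negative time in $T_-$. The arc $\tilde y|_{[t_-,t_+]}$ is embedded. As in Lemma~\ref{smooth}, it is a solution of a Lipschitz field $v_0$ with $\fnorm{v_0-f}\le s''$.

Let $g=v_0$ outside the tubes and $g=v_\pm$ on $\{e_\pm\le b-b'\}$. In the two shells between, let $g$ be a Lipschitz convex combination of $v_0$ and $v_\pm$. Near $\tilde y(t_+)$, both $v_0$ and $v_+$ decrease $e_+$ at a rate bounded away from zero, and hence so do their convex combinations. For small $b'$, the forward $g$-orbit of $\tilde y(0)$ therefore follows the arc, crosses the shell, and stays in the inner tube. The same holds backward in time at $\tilde y(t_-)$. For small $\tau$, $\epsilon$ and $b$, this orbit has the required properties.
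\end{proof}

\begin{theorem}\label{iso}
Let $S$ be a nonempty isolated invariant set of $f$. Then $\mu_{\rm iso}(S)$ is the supremum of the $r$ for which one compact set $N$, with $\Inv(N,f)=S$, is an isolating neighborhood for every Lipschitz field $g$ with $\fnorm{g-f}<r$. In particular, $S$ continues with its Conley index unchanged through every perturbation smaller than $\mu_{\rm iso}(S)$. If $S$ is an attractor, then $\mu_{\rm iso}(S)=\mu(S)$.
\end{theorem}

\begin{proof}
Orbits of a field within $r$ of $f$ are $r$-trajectories. So the supremum is at least $\mu_{\rm iso}(S)$, and the statement about the index follows from its invariance under continuation \cite{conley}.

Conversely, suppose that $N$ works for $r$. Let $0<s<s'<r$ and $a=(r-s')/L$. We claim that if $g$ is Lipschitz and $\fnorm{g-f}\le s'$, then $\Inv(N,g)$ is at distance at least $a$ from $\partial N$. If not, let $v$ be a shortest vector from $\Inv(N,g)$ to $\partial N$. The set $\Inv(N,g)+v$ lies in $N$, meets $\partial N$, and is invariant under the field $g(\cdot-v)$. That field is within $s'+L\norm v<r$ of $f$, a contradiction.

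Put $N'=\{z\in N:d(z,\partial N)\ge a/2\}$. By the claim, $\Inv(N',f)=S$. Let $x:\R\to N'$ be an $s$-trajectory. Proposition~\ref{realize} gives a Lipschitz field within $s'$ of $f$ with a complete orbit that stays within $a/4$ of $x(\R)$ and passes within $a/4$ of $x(0)$. This orbit lies in $N$, so the claim gives $d(x(0),\partial N)\ge3a/4$. Hence $x(0)\in\intr N'$, and by a shift of time the same holds for every $x(t)$. Thus $\mu_{\rm iso}(S)\ge s$ for all $s<r$.

Finally, let $S$ be an attractor. For $0<r<\mu(S)$, the set $N=\overline{P_r(S)}$ works by Lemma~\ref{slack}(b). For $r>\mu(S)$ no $N$ works, because it would continue $S$ along the segment to the Lipschitz field of Theorem~\ref{main}.
\end{proof}

The definition of $\mu_{\rm iso}$ is symmetric under reversal of time. So for a repeller it equals the intensity of attraction for $-f$, and the results of Section~\ref{sec:cont} apply with time reversed.

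\section{Conclusions}

For attractors, the worst time-independent perturbation has the same threshold as the worst time-dependent one. The lower bound of Meyer and McGehee cannot be raised for any attractor, even if one relaxes the meaning of continuation and perturbs only the transient region $\DA\setminus A$. A computation of reachable sets therefore bounds the tolerable modeling error from above as well as from below. For a chain transitive attractor, errors just beyond the intensity can remove every attractor from its domain. Example~\ref{intro} shows that they cannot always remove every invariant set.

Two refinements are not proved here. When $\DA$ is unbounded, the field in Theorem~\ref{loss}(b) is bounded and locally Lipschitz, and we do not know whether it can always be taken globally Lipschitz, as the field in Theorem~\ref{main} is. For isolated invariant sets other than attractors and repellers, Theorem~\ref{iso} is exact for a common isolating neighborhood, but it gives only a lower bound when the neighborhood is allowed to move. Finding the exact continuation distance in that case remains open.

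\begin{thebibliography}{99}

\bibitem{conley} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, American Mathematical Society, 1978.

\bibitem{majumdar} A.~Majumdar, R.~Vasudevan, M.~M. Tobenkin, and R.~Tedrake, \emph{Technical report: Convex optimization of nonlinear feedback controllers via occupation measures}, arXiv:1305.7484.

\bibitem{mcgehee} R.~P. McGehee, \emph{Some metric properties of attractors with applications to computer simulations of dynamical systems}, preprint, University of Minnesota, 1988.

\bibitem{MM} K.~J. Meyer and R.~P. McGehee, \emph{Intensity---a metric approach to quantifying attractor robustness in ODEs}, SIAM J. Appl. Dyn. Syst., 21 (2022), no.~2. Statement numbers refer to arXiv:2012.10786.

\bibitem{mrozek} M.~Mrozek, \emph{A cohomological index of Conley type for multi-valued admissible flows}, J. Differential Equations, 84 (1990), pp.~15--51.

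\bibitem{rantzer} A.~Rantzer, \emph{A dual to Lyapunov's stability theorem}, Systems Control Lett., 42 (2001), pp.~161--168.

\bibitem{rifford} L.~Rifford, \emph{Stratified semiconcave control-Lyapunov functions and the stabilization problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 22 (2005), pp.~343--384.

\bibitem{thieme} C.~Thieme, \emph{Isolating neighborhoods and Filippov systems: Extending Conley theory to differential inclusions}, arXiv:1912.13116.

\bibitem{whitney} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc., 36 (1934), pp.~63--89.

\bibitem{YW} J.~Yu and L.~S. Wang, \emph{From flows to maps: Sampling laws for attractor intensity and bounded-noise escape}, arXiv:2608.02933.

\end{thebibliography}

\end{document}
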